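\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}
\newcommand{\A}{\mathcal A}
\newcommand{\Sph}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\kl}{kl}
\DeclareMathOperator{\kit}{kit}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator*{\colim}{colim}

\title{Cone Length Can Be Almost Twice Category:\\ Maps and the Scheerer--Tanr\'e Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
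\maketitle

\begin{abstract}
By a theorem of Ganea and Takens, the cone length of a space exceeds its Lusternik--Schnirelmann category by at most one. We show that for maps, and for cone decompositions by spheres, the correct comparison is instead a factor of two. We prove the following.
(1) If a collection $\A$ is closed under suspension and countable wedges, then the $\A$-cone length of a map is at most twice its $\A$-category.
(2) For each $n\ge2$ there is a map of simply connected finite complexes with category at most $n+4$ and cone length at least $2n-1$.
(3) For each $n\ge 2$ there is a simply connected finite complex with spherical category at most $n+7$ and spherical cone length at least $2n-1$.
This answers a question of Scheerer and Tanr\'e with a bound that is optimal up to an additive constant. We also give an application to critical points and answer a question of Arkowitz, Stanley and Strom on killing length.
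\end{abstract}

\noindent{\bf AMS Classification numbers}\quad Primary: 55M30. Secondary: 55P62, 55P42, 16E45.

\smallskip
\noindent{\bf Keywords:}\quad relative category, cone length, spherical category, Massey products

\section{Introduction}

This paper compares the two invariants which Arkowitz, Stanley and Strom \cite{ASS1,ASS2} attach to a map $f:X\to Y$ and a collection of spaces $\A$. The $\A$-cone length $L_\A(f)$ is the least number of cones on members of $\A$ that must be attached, one after another, to pass from $X$ to $Y$. The $\A$-category $\cL_\A(f)$ is the least $\A$-cone length of a map of which $f$ is a retract. For the collection of all spaces we omit the subscript. Then $\cL(f)$ is the relative category of Fadell and Husseini \cite{FH,Cor98}, and $L(f)$ is the relative cone length of Marcum and Cornea \cite{Mar,Cor98}. The values of $L_\A$ and $\cL_\A$ on $*\to X$ are written $\cl_\A(X)$ and $\cat_\A(X)$. Their values on $X\to *$ are the killing length $\kl_\A(X)$ and the kitegory $\kit_\A(X)$.

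Cone length owes its place in the subject to the inequalities
$$\cat(X)\le \cl(X)\le\cat(X)+1$$
of Ganea and Takens \cite{Gan,Tak}. Spaces for which the two numbers differ were found by Berstein and Hilton \cite{BH}, by Dupont \cite{Dup} in rational homotopy theory, and by Stanley \cite{Sta} for every value of the category. Scheerer and Tanr\'e \cite{ST} asked whether $\cl_\A$ can be bounded in terms of $\cat_\A$ for other collections. The basic example is the collection $\Sph$ of wedges of spheres, for which $\cl_\Sph(X)$ is the least number of layers of cells from which $X$ can be built. The question appears, together with its analogue for $\kl_\A$ and $\kit_\A$, as Problem 7.8 of \cite{ASS2}.

A short telescope argument gives $L_\A\le 2\cL_\A$ under natural closure conditions on $\A$. In the classical case of a space this estimate is far from the truth. Our main results say that in general it is the truth, up to an additive constant. For every $n\ge 2$ we construct a map $f$ of simply connected finite complexes and a simply connected finite complex $X$ such that
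$$\cL(f)\le n+4,\quad L(f)\ge 2n-1,\qquad\text{and}\qquad \cat_\Sph(X)\le n+7,\quad \cl_\Sph(X)\ge 2n-1 .$$
Thus the Ganea--Takens theorem fails for maps, even when all cones are allowed, and it fails for spaces when only cells are allowed. In neither case can it be repaired by enlarging the constant $1$. We know of no earlier example, of either kind, with a gap greater than one.

Both examples come from the difference between two notions of nilpotence for an operator $\tau$ on a complex. If $\tau^n$ has a null-homotopy commuting with $\tau$, then the complex is a \emph{retract} of one on which $\tau^n=0$. This bounds the category. A cone decomposition of length $N$ gives more: an \emph{equivalent} complex on which $\tau^N=0$. For $N\le 2n-2$ the first condition does not imply the second. The obstruction is a higher order product whose value is, up to sign, a Catalan number.

The paper is arranged as follows. Notation and the passage between spaces and modules are set up in \S2. The upper bound is proved in \S3. In \S4 we compute the obstruction, and we show that it occurs over a commutative algebra in which all fourfold products vanish. It is essential that this number four does not depend on $n$. In \S5 we take $\tau$ to be a cap product and obtain the map $f$, together with cobordisms on which the Lusternik--Schnirelmann estimate accounts for only about half of the necessary critical points. In \S6 we take $\tau$ to be the Steenrod operation $P^1$ at a large prime and obtain the space $X$. In \S7 we answer Problem 7.7 of \cite{ASS2} in the negative and list what remains open.

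Several of our tools have antecedents. The telescope argument is an unstable form of one used in triangulated categories \cite[\S1]{Nee}; compare also \cite{Har}. The algebraic counterparts of cone length and category are class and level \cite{ABI,ABIM}, and the use of Steenrod operations against spherical decompositions is found in \cite{Chr,ASS1}. The algebra $\mathsf G$ of \S4 is a form of the minimal model of a truncated polynomial algebra (see \cite{Tam}), and is related to the systems of higher homotopies in \cite{Eis}. The idea of making homotopy theory algebraic by letting the prime tend to infinity is taken from \cite{BSS}.

\section{Preliminaries}

Spaces are based and of CW type. They are connected, except possibly for the members of a collection. A \emph{collection} is a class of spaces that contains $*$ and is closed under homotopy equivalence. We use the description of the invariants given in \cite[\S2]{ASS2}. Consider a composite
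$$j:X=X_0\to X_1\to\cdots\to X_m,\qquad X_{i+1}=X_i\cup CA_i,\quad A_i\in\A .$$
For $f:X\to Y$ we have $\cL_\A(f)\le m$ if there are such a $j$ and maps $f_m:X_m\to Y$ and $\sigma:Y\to X_m$ with
$$f_mj\simeq f,\qquad \sigma f\simeq j,\qquad f_m\sigma\simeq \mathrm{id}.$$
We have $L_\A(f)\le m$ if, in addition, $f_m$ can be chosen to be a homotopy equivalence. As $j$ is a cofibration, we may assume that $f_mj=f$. Both invariants are subadditive under composition, and neither increases when $\A$ is enlarged.

Stable constructions take place in stable $\infty$-categories \cite{Lur}, so diagrams are coherent and colimits are homotopy colimits. If $0=M^0\to M^1\to\cdots\to M^m=M$, we call $M$ an \emph{$m$-fold extension} of the cofibers $M^r/M^{r-1}$.

A \emph{module over a space $Y$} is a local system of spectra on $Y$, or equivalently a module over $R_Y=\Sigma^\infty_+\Omega Y$. It is \emph{induced} if it has the form $R_Y\wedge A$ for a spectrum $A$, and \emph{finite free} if $A$ is a finite wedge of spheres. An \emph{$m$-flag} on $M$ is a presentation of $M$ as an $m$-fold extension of finite free modules. A module is \emph{finite} if it has a flag.

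Write $\Gamma M$ for the colimit of $M$ over $Y$. The cap product makes $\Gamma M$ a module over the Spanier--Whitehead dual $DY$ of $Y_+$. We have $\Gamma(R_Y\wedge A)=A$, with $DY$ acting through its augmentation.

A map $X\to Y$ determines a module $\langle X\rangle$, whose value at $y$ is $\Sigma^\infty_+$ of the homotopy fiber over $y$. For a map $f:X\to X'$ over $Y$, let $\langle f\rangle$ be the cofiber of $\langle X\rangle\to\langle X'\rangle$.

\begin{lem}\label{spaces}
\begin{enumerate}
\item If a map $f$ over $Y$ is obtained by attaching successive cones on $A_0,\dots,A_{m-1}$, then $\langle f\rangle$ is an $m$-fold extension of the modules $R_Y\wedge\Sigma A_i$.
\item Let $Y$ be a simply connected finite complex. Let $M$ be a finite module over $Y$ which is a retract of a module with an $m$-flag. For all large $s$ there is a simply connected finite complex $X\supseteq Y$, with a retraction onto $Y$, such that $\langle Y\to X\rangle\simeq\Sigma^sM$ and $\cL_\Sph(Y\to X)\le m$.
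\end{enumerate}
\end{lem}

\begin{proof}
The functor $\langle-\rangle$ preserves homotopy pushouts over $Y$, and it sends $A\to CA$ to $R_Y\wedge A_+\to R_Y$. This gives (1).

For (2) we work with spaces over and under $Y$. By the Freudenthal theorem and induction on relative cells, the fiberwise stable homotopy classes of maps $X\to X'$ between finite such spaces are the homotopy classes of module maps $\langle Y\to X\rangle\to\langle Y\to X'\rangle$. Fiberwise suspension preserves cofiber sequences and takes $Y\vee A$ to $Y\vee\Sigma A$. The fiberwise cofiber of a map $Y\vee A\to X$ is $X\cup CA$.

By induction on $m$, a high suspension of a module $M'$ with an $m$-flag is therefore realized by a space $X'$ built from $Y$ with $m$ finite layers of cells. In the same way a flag on $M$ gives a space $X$. After further suspension both spaces are simply connected, and $M\to M'\to M$ is realized by maps $X\to X'\to X$ under $Y$ whose composite is homotopic to the identity rel $Y$.
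\end{proof}

For an integer $\ell$, a \emph{chain} is a diagram $V_0\to V_1\to\cdots\to V_\ell$. We denote all its maps by $\tau$ and put $V_i=0$ for $i<0$. The indexing category is free. Hence a chain is determined up to equivalence by the homotopy classes of its maps, and a map of chains consists of maps $V_i\to V_i'$ and a homotopy in each square. A chain is \emph{null} if each $\tau$ is null-homotopic. Put $V(n)_i=V_{i-n}$, and let $V/\tau^n$ be the cofiber of $\tau^n:V(n)\to V$.

For chains $T$ and $U$ whose terms can be smashed together, define
\begin{equation}\label{pair}
T\otimes U=\colim_{a+b\le\ell}T_a\wedge U_b
=\mathrm{cofiber}\Big(\bigvee_{a+b=\ell-1}T_a\wedge U_b\xrightarrow{\ \tau\wedge1-1\wedge\tau\ }\bigvee_{a+b=\ell}T_a\wedge U_b\Big).
\end{equation}
This is the $\ell$th term of the usual tensor product of filtered objects. Both $T(n)\otimes U$ and $T\otimes U(n)$ are the colimit over $a+b\le \ell-n$, compatibly with their maps to $T\otimes U$. So
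\begin{equation}\label{swap}
(T/\tau^n)\otimes U\simeq T\otimes(U/\tau^n).
\end{equation}

\section{The Upper Bound}

We shall need the Homotopy Pushout Mapping Theorem \cite[Thm.~3.2]{ASS2}. It says that if $\A$ is closed under wedges and suspension, and $(c,a,b)$ is a map from $C\leftarrow A\to B$ to $C'\leftarrow A'\to B'$, then the induced map $d$ of homotopy pushouts satisfies $L_\A(d)\le L_\A(a)+\max(L_\A(b),L_\A(c))$.

\begin{thm}\label{upper}
Let $\A$ be closed under suspension and countable wedges. Then $L_\A(f)\le2\cL_\A(f)$ for every map $f:X\to Y$. In particular,
$$\cl_\A(X)\le2\cat_\A(X)\qquad\text{and}\qquad \kl_\A(X)\le2\kit_\A(X).$$
\end{thm}

\begin{proof}
Let $m=\cL_\A(f)<\infty$ and choose $j$, $f_m$, $\sigma$ as in \S2. Since $\sigma f_mj\simeq j$, there is a map $e\simeq\sigma f_m$ with $ej=j$. Let $T$ be the telescope of $X_m\xrightarrow{e}X_m\xrightarrow{e}\cdots$. As $f_me\simeq f_m$, there is a map $T\to Y$ which is $f_m$ on each copy of $X_m$. It induces isomorphisms on homotopy groups, because $e_*=\sigma_*f_{m*}$ and $f_{m*}\sigma_*=\mathrm{id}$. Thus $f$ is equivalent to $X\to T$.

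For $I\subseteq\mathbb N$, let $X_I$ be the union along $X$ of copies of $X_m$ indexed by $I$. Attaching the cones to all copies simultaneously shows that $L_\A(X\to X_I)\le m$. Consider
$$X_{\rm even}\longleftarrow X_{\mathbb N}\longrightarrow X_{\rm odd},$$
where the $k$th copy in the middle maps to the $k$th copy by the identity on one side, and to the $(k+1)$st copy by $e$ on the other. The homotopy pushout is obtained from $T$ by folding the infinite cylinder on $X$ onto a single cylinder, so it is equivalent to $T$. Now map $X\leftarrow X\to X$ into this diagram and apply the theorem just quoted.
\end{proof}

\begin{rem}
Finite wedges do not suffice for any bound. The spaces equivalent to finite complexes of even reduced Euler characteristic form a collection $\A$ closed under suspension and finite wedges. The cofiber sequences $S^1\vee S^1\to*\to S^2\vee S^2$ and $S^2\vee S^2\to S^2\to S^3$ show that $\cat_\A(S^2)=\kit_\A(S^2)=1$. By parity, $\cl_\A(S^2)=\kl_\A(S^2)=\infty$.
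\end{rem}

\section{Nilpotent Chains of Modules}

In \S\S4--6 we fix $n\ge2$ and put
$$N=2n-2,\qquad \ell=2n^2 .$$
In this section the ground field is $\Q$. Degrees are homological unless stated otherwise.

\subsection{The Obstruction}

A \emph{directed category} is a dg category $\D$ with objects $0,\dots,\ell$ such that $\D(i,i)=\Q$ and $\D(i,j)=0$ for $i>j$, together with marked classes in the groups $H_0\D(i,i+1)$. A \emph{morphism} is a dg functor which fixes the objects and preserves the marked classes. We use three constructions.
\begin{enumerate}
\item[(i)] Let $\mathsf A$ be a dg algebra with an extra grading by nonnegative weights, equal to $\Q$ in weight $0$, and with a chosen $0$-cycle of weight $1$. Then $[\mathsf A](i,j)$ is the part of weight $j-i$. The chosen cycle gives the marking.
\item[(ii)] For an ungraded associative algebra $F$, we obtain $\D\otimes F$ by tensoring each $\D(i,j)$, $i<j$, with $F$.
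\item[(iii)] For a chain $V$ of semifree modules over a dg algebra $C$, we put $\E(V)(i,j)=\Hom_C(V_i,V_j)$ for $i<j$. The maps $\tau$ give the marking.
\end{enumerate}

Let $\mathsf G$ be the free associative algebra on generators
$$\xi_k\ (k\ge0)\ \text{ of degree $2k$ and weight $kN+1$},\qquad \eta_k\ (k\ge1)\ \text{ of degree $2k-1$ and weight $kN$}.$$
With a central even variable $z$, put $\xi=\sum\xi_kz^k$ and $\eta=\sum\eta_kz^k$, and define
\begin{equation}\label{G}
d\xi=\xi\eta-\eta\xi,\qquad d\eta=z\xi^N-\eta^2 .
\end{equation}
Then $d(z\xi^N)=z(\xi^N\eta-\eta\xi^N)=d(\eta^2)$, so $d^2\eta=0$. Expanding $d(\xi\eta-\eta\xi)$ gives $d^2\xi=0$. We mark $[\mathsf G]$ by $\xi_0$. It is freely generated by the copies of those $\xi_k$ and $\eta_k$ that have weight at most $\ell$, and these have degree at most $\ell$.

\begin{defn}
A directed category $\D$ is \emph{$N$-nilpotent} if there is a morphism $[\mathsf G]\to\D$.
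\end{defn}

\begin{lem}\label{lift}
Let $\D\to\D'$ be a morphism. If $\D$ is $N$-nilpotent, then so is $\D'$. The converse holds if the morphism induces isomorphisms on $H_r$ for $0\le r\le\ell$.
\end{lem}

\begin{proof}
Only the converse needs proof. For each homogeneous $a\in\D'(i,j)$ with $i<j$, adjoin freely to $\D$ two generators $t_a$ and $dt_a$. The result $\D''$ has $\D$ as a quasi-isomorphic retract, and $t_a\mapsto a$ defines a surjection $\D''\to\D'$. The kernel has $H_r=0$ for $0\le r<\ell$.

We construct a lift $\phi:[\mathsf G]\to\D''$ by induction on the degree of the generators. The images of the copies of $\xi_0$ lift to cycles, and these represent the marked classes. For a generator $g$ of degree $r\ge1$, choose any lift $a$ of its image. Then $\phi(dg)-da$ is an $(r-1)$-cycle of the kernel, so it equals $db$ with $b$ in the kernel. Put $\phi(g)=a+b$. Finally, compose $\phi$ with the retraction onto $\D$.
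\end{proof}

Replacing each $V_i$ by a homotopy equivalent semifree module changes $\E(V)$ by a zigzag of quasi-isomorphisms. By the lemma, it therefore makes sense to call a chain $V$ in the derived category of $C$ \emph{$N$-nilpotent} when $\E(V)$ is.

\begin{lem}\label{strict}
An $N$-fold extension of null chains of $C$-modules is $N$-nilpotent.
\end{lem}

\begin{proof}
We show by induction that an $m$-fold extension $V$ has a termwise semifree representative with $\tau^m=0$. Write $V$ as the cofiber of a map $K\to V'$, where $K$ and $V'$ are termwise semifree, $\tau=0$ on $K$, and $\tau^{m-1}=0$ on $V'$. The map consists of chain maps $a_i:K_i\to V_i'$ and null-homotopies $b_i$ of $\tau a_i$. Its cofiber has as terms the mapping cones $V_i'\oplus\Sigma K_i$, with
$$\tau(v,k)=(\tau v+b_ik,\,0).$$
So $\tau V\subseteq V'$ and $\tau^m=0$. When $m=N$, we send $\xi_0$ to $\tau$ and all other generators of $\mathsf G$ to zero. This respects \eqref{G}.
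\end{proof}

Next we consider the universal operator whose $n$th power has a null-homotopy commuting with the operator. Let
$$\mathsf B=\Q[x]\otimes\Q\langle h\rangle,\qquad dx=0,\quad dh=x^n,$$
where $x$ has degree $0$ and weight $1$, and $h$ has degree $1$ and weight $n$. Here $\Q\langle h\rangle$ is free associative, so the monomials $x^ah^r$ with $a,r\ge0$ form a basis. We have $d(h^{2k})=0$ and $d(h^{2k+1})=x^nh^{2k}$. Hence $H_0\mathsf B=\Q[x]/(x^n)$ and $H_1\mathsf B=0$. We mark $[\mathsf B]$ by $x$.

\begin{lem}\label{catalan}
If $F\ne0$, then $[\mathsf B]\otimes F$ is not $N$-nilpotent.
\end{lem}

\begin{proof}
Suppose that $\phi:[\mathsf G]\to[\mathsf B]\otimes F$ is a morphism. There are no boundaries of weight $1$, so $\phi(\xi_0)=x$. A nonzero element of degree $r$ in $\mathsf B$ has weight at least $rn$. Since $kN+1<2kn$ for $k\ge1$, we get $\phi(\xi_k)=0$ for these $k$. Since $kN-(2k-1)n=n-2k$, the copy of $\eta_k$ with source $i$ has image
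$$c_{k,i}\,x^{n-2k}h^{2k-1},\qquad c_{k,i}\in F,$$
where $c_{k,i}=0$ if $2k>n$. Comparing coefficients of $x^{2n-2k}h^{2k-2}$ in \eqref{G} gives
$$c_{1,i}=1,\qquad c_{k,i}=-\sum_{a+b=k,\ a,b\ge1}c_{a,i+bN}\,c_{b,i}\quad(2\le k\le n),$$
whenever $i+kN\le\ell$. This is the Catalan recursion, so
$$c_{k,i}=\frac{(-1)^{k-1}}{k}\binom{2k-2}{k-1}\ne0 .$$
Taking $i=0$ and $k=\lfloor n/2\rfloor+1$ gives a contradiction.
\end{proof}

\subsection{A Commutative Example}

To use Lemma \ref{catalan} in topology we have to reproduce it with modules over a commutative algebra.

\begin{prop}\label{algebra}
There are a commutative cochain algebra $C=\Lambda W/\Lambda^{\ge4}W$ and a chain $V$ of finitely generated semifree $C$-modules with the following properties.
\begin{enumerate}
\item $W$ is finite dimensional and lies in odd cohomological degrees $\ge3$, and $dW\subseteq\Lambda^2W$.
\item $H_0\Hom_C(V_i,V_{i+n})=0$, and $H_1\Hom_C(V_i,V_j)=0$ for $i<j$.
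\item For every ungraded vector space $K\ne0$, the chain $K\otimes_\Q V$ is not $N$-nilpotent.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\kappa$ be a large positive integer and put $\delta_i=\kappa\sum_{t=1}^i10^t$. Let $W$ have a basis $e_{ij}$, for $0\le i<j\le\ell$ and $j-i<n$, where $e_{ij}$ has cohomological degree $\delta_j-\delta_i+1$. Set
$$de_{ij}=\sum_{i<t<j}e_{it}e_{tj}.$$
Then $d^2=0$, and (1) holds.

Let $C_i$ be the free right $C$-module on a generator of cohomological degree $\delta_i$. A monomial $\mu$ of length $r\le3$ defines a map $C_j\to C_i$ of degree
$$-r-\kappa\sum_t(\omega_t-\epsilon_t)10^t .$$
Here $\omega_t$ counts the factors $e_{ab}$ of $\mu$ with $a<t\le b$. The number $\epsilon_t$ is $1$ if $i<t\le j$, is $-1$ if $j<t\le i$, and is $0$ otherwise. The vector $\omega-\epsilon$ is preserved by $d$ and is additive under composition. As its entries have absolute value at most $4$, the displayed sum vanishes only if $\omega=\epsilon$.

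The maps with $\omega=\epsilon$ form a dg subcategory $E$, which does not depend on $\kappa$. It has a basis consisting of the identities and the paths
$$e_{i_0i_1}e_{i_1i_2}\cdots e_{i_{r-1}i_r}:C_{i_r}\to C_{i_0},\qquad 1\le r\le3 .$$
Thus the dual coalgebra $E^\vee$ is, up to the usual signs, the part of length at most $3$ in the reduced bar construction of $[\Q[x]/(x^n)]$. The element $e_{ij}$ is dual to $x^{j-i}$.

Let $S_i$ be the bar resolution of the one-dimensional right $E$-module at $C_i$. It is semifree on finitely many generators, indexed by the strings of non-identity basis maps ending at $C_i$. The dual of the bar construction of $E$ is the cobar construction $\Omega$ of $E^\vee$. It acts on these resolutions, and the action gives the standard quasi-isomorphisms
$$\Omega(i,j)\longrightarrow\Hom_E(S_i,S_j),$$
compatible with composition; see \cite[Ch.~2]{LV} for these constructions.

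Now $\Omega$ is freely generated in degrees $0$, $1$ and $2$, and in degrees at most $2$ it agrees with the cobar-bar resolution of $[\Q[x]/(x^n)]$. Therefore
\begin{equation}\label{omega}
H_0\Omega=[\Q[x]/(x^n)],\qquad H_1\Omega=0 .
\end{equation}
We mark $\Omega$ by $x$. There is a morphism $\Omega\to[\mathsf B]$ inducing the identity on $H_0$. Indeed, send each generator of degree $0$ to a representative of its class. The map extends over the generators of degree $1$ because the two categories have the same $H_0$, and over those of degree $2$ because $H_1\mathsf B=0$.

Let $V_i$ be the $C$-module obtained from $S_i$ by replacing each representable $E$-module by the corresponding $C_j$, with the same twisting differential. Then $\Hom_C(V_i,V_j)$ is the direct sum of $\Hom_E(S_i,S_j)$ and of the terms with $\omega\ne\epsilon$. For large $\kappa$, the latter vanish in degrees $-1,\dots,\ell+1$. Define $\tau:V_i\to V_{i+1}$ by the action of $x$. We then have morphisms
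$$\E(V)\longleftarrow\Omega\longrightarrow[\mathsf B],$$
of which the first is an isomorphism on $H_r$ for $0\le r\le\ell$. So (2) follows from \eqref{omega}.

Finally, all the $V_i$ are finite dimensional, and so $\E(K\otimes_\Q V)=\E(V)\otimes F$ with $F=\mathrm{End}_\Q(K)$. Tensor the two morphisms with $F$. Then (3) follows from Lemmas \ref{lift} and \ref{catalan}.
\end{proof}

\section{The Cone Length of a Map}

We first realize $C$ and $V$ by finite complexes.

The Quillen model of $C$ is the free graded Lie algebra on $G_1\oplus G_2\oplus G_3$, where $G_r$ is the desuspended dual of $\Lambda^rW$. Since $dW\subseteq\Lambda^2W$, its differential takes $G_r$ into the subalgebra generated by the $G_t$ with $t<r$. Adjoining free generators to a Lie model corresponds to attaching cells \cite[\S24]{FHT}, and after rescaling the generators we may take the attaching maps to be integral. This gives a simply connected finite complex $Z$ with rational model $C$ and
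$$\cl_\Sph(Z)\le3 .$$
As $H\Q\wedge DZ$ corresponds to the dg algebra $C^*(Z;\Q)\simeq C$, we may identify the $DZ$-modules whose homotopy groups are rational with the derived category of $C$ \cite[\S7.1]{Lur}.

\begin{lem}\label{integral}
There is a chain $U$ of modules over $Z$ such that
\begin{enumerate}
\item each $U_i$ has a $4$-flag, and each $\tau$ is a map of flags;
\item $H\Q\wedge\Gamma U\simeq V$ as chains of $C$-modules;
\item $\tau^n:U(n)\to U$ is null as a map of chains of modules.
\end{enumerate}
\end{lem}

\begin{proof}
The exact functor $\Gamma_\Q=H\Q\wedge\Gamma$ takes $R_Z$ to the trivial module $\Q$. As $Z$ is simply connected and finite, the resulting map $H_*(\Omega Z;\Q)\to\mathrm{Ext}_C^{-*}(\Q,\Q)$ is an isomorphism, by the Eilenberg--Moore theorem; see \cite[\S4]{DGI}. By induction on cells,
\begin{equation}\label{ff}
[M,M']\otimes\Q\cong[\Gamma_\Q M,\Gamma_\Q M']
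\end{equation}
for finite modules $M$ and $M'$. The same holds for maps of flags, since their mapping spectra are finite limits of mapping spectra of finite modules.

Let $\bar C$ be the augmentation ideal. Filter $V_i$ by the submodules $\bar C^{4-r}V_i$ for $0\le r\le4$. The maps $\tau$ preserve these filtrations, and each quotient is equivalent to a finite sum of shifts of $\Q$. By \eqref{ff}, each successive attaching map lifts after multiplication by a nonzero integer. This multiplication does not change the rational filtered object. So the filtration of $V_i$ lifts to a $4$-flag on a module $U_i$. Likewise a nonzero multiple of each $\tau$ lifts to a map of flags. This gives (1) and (2), and both persist if the maps $\tau$ are multiplied by further nonzero integers.

For (3) we need null-homotopies $h_i$ of $\tau^n:U_{i-n}\to U_i$ such that $\tau h_{i-1}$ and $h_i\tau$ agree as null-homotopies of $U_{i-n-1}\to U_i$. Suppose that this has been arranged below $i$. By \eqref{ff} and Proposition \ref{algebra}(2), the groups $[U_{i-n},U_i]$ and $[\Sigma U_{i-n-1},U_i]$ are torsion. Replace $\tau:U_{i-1}\to U_i$ by a multiple so that $\tau^n$ becomes null, and choose $h_i$. The difference of $\tau h_{i-1}$ and $h_i\tau$ lies in the second group. Composing both this $\tau$ and $h_i$ with a suitable multiple of the identity of $U_i$ kills the difference and leaves the earlier choices untouched.
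\end{proof}

\begin{lem}\label{retract}
Let $T$ be a chain of modules over a space $J$ such that every $T_a/T_{a-1}$ is finite free. Then $T\otimes U$ is a finite module over $J\times Z$, and it is a retract of a module with an $(n+4)$-flag.
\end{lem}

\begin{proof}
Finiteness is clear from \eqref{pair}. By Lemma \ref{integral}(3), $U$ is a retract of $U/\tau^n$. By \eqref{swap}, $T\otimes U$ is then a retract of $(T/\tau^n)\otimes U$.

The modules $T_{a-n+r}/T_{a-n}$, for $0\le r\le n$, form an $n$-flag on $(T/\tau^n)_a$ which is natural in $a$. The product filtration of an $n$-flag and a $4$-flag is an $(n+3)$-flag. So \eqref{pair} presents $(T/\tau^n)\otimes U$ as the cofiber of a map of $(n+3)$-flags $A^\bullet\to B^\bullet$. Extend these flags constantly in both directions, and filter the cofiber by the modules $B^r/A^{r-1}$ for $0\le r\le n+4$. The $r$th quotient is the cofiber of $A^{r-1}/A^{r-2}\to B^r/B^{r-1}$. This map is null, because it factors through $B^{r-1}/B^{r-2}$. Hence each quotient is finite free.
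\end{proof}

One more observation will be used twice. For $0\le i,a\le\ell$, let $\Delta_{i,a}$ be $\Q$ if $i+a\ge\ell$ and zero otherwise, with identity maps between the nonzero terms. Then $\Delta_{i,\bullet}\otimes V=\colim_{b\le i}V_b$, so
\begin{equation}\label{yoneda}
\Delta_{i,\bullet}\otimes V\simeq V_i,\qquad\text{naturally in } i .
\end{equation}

We can now prove our first main result.

\begin{thm}\label{maps}
For every $n\ge2$ there is an inclusion $f:Y\to X$ of simply connected finite complexes with
$$\cL_\Sph(f)\le n+4\qquad\text{and}\qquad L(f)\ge2n-1 .$$
Hence $\cL_\A(f)\le n+4$ and $L_\A(f)\ge2n-1$ for every collection $\A\supseteq\Sph$, and in particular for the collection of all spaces.
\end{thm}

\begin{proof}
Let $q$ be a large even integer, let $J_a$ be the $a$th stage of the James construction on $S^q$, and put $J=J_\ell$. Thus $J_a$ has one cell in each of the dimensions $0,q,\dots,aq$, and $H^*(J;\Q)=\Q[t]/(t^{\ell+1})$. Lemma \ref{retract} applies to the modules $T_a=\langle J_a\rangle$ over $J$. Put $Y=J\times Z$ and $M=T\otimes U$. Lemma \ref{spaces}(2) gives $f:Y\to X$ with $\langle f\rangle\simeq\Sigma^sM$ and $\cL_\Sph(f)\le n+4$. By Lemma \ref{spaces}(1), it remains to prove that
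\begin{equation}\label{claim}
\text{$M$ is not an $N$-fold extension of induced modules.}
\end{equation}

For a module $M'$ over $J$ or over $Y$, put
$$\Phi_iM'=\Sigma^{(i-\ell)q}H\Q\wedge\Gamma M',$$
and let $\tau:\Phi_iM'\to\Phi_{i+1}M'$ be the cap product with $t$. This operation involves only the variable $J$. So $\Phi$ is an exact functor from modules over $Y$ to chains of $C$-modules. On an external product it is given by $\Phi(M_1\wedge M_2)=\Phi M_1\wedge\Gamma M_2$. The chain $\Phi R_J$ is null, because $t$ vanishes on a point. Hence $\Phi$ takes induced modules to null chains. If \eqref{claim} were false, $\Phi M$ would be $N$-nilpotent by Lemma \ref{strict}.

We have $\Phi_iM=(\Phi_iT)\otimes V$. The diagram $(i,a)\mapsto\Phi_iT_a$ of rational spectra has homotopy in finitely many degrees, all divisible by $q$. Diagrams of vector spaces on a product of two finite linear orders have global dimension $2$. So the $k$-invariants vanish, and the diagram is the sum of its shifted homotopy groups. The summand in degree $0$ is $(i,a)\mapsto H_{(\ell-i)q}(J_a;\Q)$, which is isomorphic to $\Delta$. By \eqref{yoneda} and \eqref{pair},
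$$\Phi M\simeq V\oplus V',$$
where each $V_i'$ is a finite extension of modules $\Sigma^{kq}V_b$ and $\Sigma^{kq+1}V_b$ with $k\ne0$.

The complexes $\Hom_C(V_a,V_b)$ are bounded and do not depend on $q$. For large $q$, then, $\Hom_C(V_i,V_j')$ and $\Hom_C(V_i',V_j)$ have no homology in degrees $0,\dots,\ell$. If $\E(V\oplus V')$ is $N$-nilpotent, Lemma \ref{lift} shows that its subcategory of block diagonal maps is too. That subcategory projects to $\E(V)$, in contradiction to Proposition \ref{algebra}(3).
\end{proof}

Relative category was introduced as a lower bound for numbers of critical points. The theorem shows how far from sharp this bound can be.

\begin{cor}
For every $n\ge2$ there is a compact smooth cobordism $(B;B_0,B_1)$ with $\cL(B_0\to B)\le n+4$ such that every smooth $g:B\to[0,1]$, with $g^{-1}(i)=B_i$ for $i=0,1$ and no critical points on the boundary, has at least $2n-1$ critical points.
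\end{cor}

\begin{proof}
Replace $(X,Y)$ by an equivalent finite simplicial pair in $\mathbb R^d$. Choose smooth regular neighborhoods $\nu Y\subset\mathrm{int}\,\nu X$, and put $B=\nu X\setminus\mathrm{int}\,\nu Y$ and $B_0=\partial\nu Y$. By general position, the connectivities of $B_0\to\nu Y$ and $B\to\nu X$ tend to infinity with $d$. By excision, $(B,B_0)$ is equivalent to a relative complex of dimension at most $\dim X+1$. For large $d$, the finitely many attaching maps, the maps under $Y$ and the homotopy in the proof of Lemma \ref{spaces}(2) therefore lift, cell by cell, to the same data under $B_0$. So $\cL(B_0\to B)\le n+4$. Excision also gives $\langle B_0\to B\rangle\simeq\Sigma^sM$ over $Y$.

Suppose that $g$ has finitely many critical points, and write $B^c=g^{-1}[0,c]$. Let $K$ be the set of critical points at a level $c$, and let $\varepsilon$ be small. By the second deformation lemma \cite[Ch.~I, \S3]{Cha}, $B^c$ is a deformation retract of $B^{c+\varepsilon}$, and $B^{c-\varepsilon}$ is a deformation retract of $B^c\setminus K$. Let $O$ be a union of disjoint open balls about the points of $K$. By excision,
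$$\langle B^{c-\varepsilon}\to B^{c+\varepsilon}\rangle\simeq\langle (B^c\cap O)\setminus K\to B^c\cap O\rangle .$$
This module is induced, since $O\to Y$ is null-homotopic. By \eqref{claim}, $g$ has more than $N$ critical values.
\end{proof}

\section{Spherical Cone Length}

The space $J$ has large category, so the preceding example says nothing about the invariants of spaces. We now dispense with $J$ by replacing the cap product with an operation that vanishes on wedges of spheres.

Let $p>\ell$ be a prime and put $q_p=2p-2$. Since $BU$ is a loop space, a generator of $\pi_{q_p}(BU)$ extends over the James construction on $S^{q_p}$. Let $T^p_a$ be the Thom spectrum over the $a$th stage. Then $T^p_a/T^p_{a-1}$ is a sphere of dimension $aq_p$. The group $H^*(T^p_a;\F_p)$ has a basis $u\gamma_0,\dots,u\gamma_a$, where $u$ is the Thom class and the $\gamma_w$ are divided powers.

By the splitting principle, $P^1u$ is $u$ times the reduction of the class $(p-1)!\,\mathrm{ch}_{p-1}$, so $P^1u=\pm u\gamma_1$. Also $P^1\gamma_w=0$, since the James construction is stably a wedge of spheres. Hence
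\begin{equation}\label{P1}
P^1(u\gamma_w)=\pm(w+1)\,u\gamma_{w+1}\ne0\qquad(0\le w<a).
\end{equation}

Apply Lemma \ref{retract}, with $J$ a point, to the chain $T^p$. Lemma \ref{spaces}(2) then provides an integer $s_p\ge p$ and a simply connected finite complex $X^p$, with $Z$ as a retract, such that
$$\langle Z\to X^p\rangle\simeq\Sigma^{s_p}(T^p\otimes U)\qquad\text{and}\qquad \cL_\Sph(Z\to X^p)\le n+4 .$$
Note that $Z$ and $U$ do not depend on $p$.

\begin{thm}\label{spherical}
For every $n\ge2$ and all sufficiently large primes $p$,
$$\cat_\Sph(X^p)\le n+7\qquad\text{and}\qquad\cl_\Sph(X^p)\ge2n-1 .$$
\end{thm}

\begin{proof}
The first inequality follows from $\cl_\Sph(Z)\le3$ and subadditivity. To prove the second, suppose that $\cl_\Sph(X^p)\le N$ for all $p$ in an infinite set $\Pi$ of primes greater than $\ell$.

For a family of spectra $A=(A^p)_{p\in\Pi}$, let $\Phi_iA$ be the cofiber of
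$$\bigvee_{p\in\Pi}\Sigma^{(i-\ell)q_p}H\F_p\wedge A^p\longrightarrow\prod_{p\in\Pi}\Sigma^{(i-\ell)q_p}H\F_p\wedge A^p .$$
The maps $P^1:H\F_p\to\Sigma^{q_p}H\F_p$ make $\Phi A$ a chain, and $\Phi$ is an exact functor. We have
\begin{equation}\label{groups}
\pi_r\Phi_iA=\prod_{p}H_{r+(\ell-i)q_p}(A^p;\F_p)\Big/\bigoplus_{p}H_{r+(\ell-i)q_p}(A^p;\F_p),
\end{equation}
and $\tau$ acts by the duals of $P^1$, up to sign. A nonzero integer is invertible in almost every $\F_p$, so these groups are rational vector spaces. Consequently, if the $A^p$ are $DZ$-modules, then $\Phi A$ is a chain of $C$-modules. We compute this chain in two ways for
$$A^p=\Sigma^{-s_p}\Gamma\langle *\to X^p\rangle ,$$
where $X^p$ is regarded as a space over $Z$.

First, by our supposition and Lemma \ref{spaces}(1), each $A^p$ is an $N$-fold extension of wedges of spheres on which $DZ$ acts through its augmentation. For a family of wedges of spheres, $\tau$ is zero on the groups \eqref{groups}. A map of rational spectra that is zero on homotopy groups is null. It remains null after restriction of scalars along the augmentation. So $\Phi A$ is an $N$-fold extension of null chains of $C$-modules, and it is $N$-nilpotent by Lemma \ref{strict}.

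Secondly, there are cofiber sequences of $DZ$-modules
$$\Sigma^{-s_p}\Sigma^\infty Z\longrightarrow A^p\longrightarrow T^p\otimes\Gamma U .$$
Since $Z$ is finite and $s_p\to\infty$, formula \eqref{groups} shows that $\Phi$ annihilates the family on the left. Each $\Gamma U_b$ is a finite spectrum independent of $p$, so smashing with it commutes with products. Writing $T_a=(T_a^p)_p$, we obtain an equivalence of chains of $DZ$-modules
$$\Phi_iA\simeq(\Phi_iT)\otimes\Gamma U\simeq(\Phi_iT)\otimes V .$$

For fixed $r\ne0$, the integer $r+(\ell-i)q_p$ is not divisible by $q_p$ once $p$ is large. So $\Phi_iT_a$ has homotopy only in degree $0$. There it is $K=\prod_p\F_p/\bigoplus_p\F_p$ if $i+a\ge\ell$, and zero otherwise. By \eqref{P1}, all maps between the nonzero terms are isomorphisms. Thus $\Phi T\simeq K\otimes_\Q\Delta$, and \eqref{yoneda} gives $\Phi A\simeq K\otimes_\Q V$. As $\Pi$ is infinite, $K\ne0$. This contradicts Proposition \ref{algebra}(3).
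\end{proof}

\section{A Further Example and Some Problems}

Problem 7.7 of \cite{ASS2} asks whether every map $f:X\to Y$ satisfies
$$L_\A(f)\le\kl_\A(X)+\cl_\A(Y)\qquad\text{and}\qquad\cL_\A(f)\le\kit_\A(X)+\cat_\A(Y).$$
For the collection of all spaces this is known \cite{Mar,Cor98}. For spheres we show that the left sides are not bounded by any function of the right sides.

\begin{prop}
For every $m\ge1$ there are a simply connected finite complex $X$ with $\kl_\Sph(X)\le2$ and a map $f:X\to S^2$ with $\cL_\Sph(f)>m$.
\end{prop}

\begin{proof}
Choose an odd prime $p>m$. Let $T_0\to\cdots\to T_m$ be the Thom spectra constructed as in \S6, and put $T_w=T_m$ for $w>m$. The ring spectrum $R_{S^2}$ is free associative on $S^1$. So a module over $S^2$ is a spectrum $M$ with a map $\Sigma M\to M$, and $\Gamma M$ is the cofiber of that map. Take $M=\bigvee_{w\ge0}\Sigma^wT_w$, with the map given by the inclusions $T_w\to T_{w+1}$. The submodules $\bigvee_w\Sigma^wT_{\min(w,i)}$ form a flag, and $\Gamma M$ is a finite wedge of spheres.

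Realize $\Sigma^sM$ by a space $X\supseteq S^2$ as in Lemma \ref{spaces}(2), and let $f$ be the retraction. The suspension spectrum of $X/S^2$ is $\Sigma^s\Gamma M$. For large $s$ the space $X/S^2$ is in the stable range, so it is a wedge of spheres. The sequence $X\to X/S^2\to*$ shows that $\kl_\Sph(X)\le2$. The homotopy fiber $F$ of $f$ has suspension spectrum $\Sigma^sM$. By \eqref{P1}, $(P^1)^m\ne0$ on $\widetilde H^*(F;\F_p)$.

Suppose that $\cL_\Sph(f)\le m$, with $j$, $f_m$, $\sigma$ as in \S2, and let $F'$ be the homotopy fiber of $f_m$. The composite $F\to F'\to X_m$ is null, since $j\simeq\sigma f$. So $F\to F'$ factors through $\Omega S^2\to F'$, which is null since $f_m$ has a section. Therefore $\widetilde H^*(F;\F_p)$ embeds, with a shift, in the cohomology of the spectrum underlying $\langle j\rangle$. By Lemma \ref{spaces}(1) that spectrum is an $m$-fold extension of wedges of spheres, so $(P^1)^m$ vanishes on its cohomology. This is a contradiction.
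\end{proof}

We end with two questions which our methods do not settle.

\begin{prob}
What are the exact additive constants? For $m\ge9$, Theorems \ref{upper}, \ref{maps} and \ref{spherical} place the largest value of $L(f)$ subject to $\cL(f)\le m$ between $2m-9$ and $2m$. They place the largest value of $\cl_\Sph(X)$ subject to $\cat_\Sph(X)\le m$ between $2m-15$ and $2m$.
\end{prob}

\begin{prob}
Is the factor $2$ in $\kl_\Sph(X)\le2\kit_\Sph(X)$ also optimal? The proof of Theorem \ref{spherical} uses the map $X^p\to Z$, and this need not extend over the stages of a decomposition of $X^p\to*$. A natural approach would be to find the obstruction of \S4 among finite spectra.
\end{prob}

\end{document}
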